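\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hgt}{\mathrm{ht}}
\renewcommand{\k}{\Bbbk}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}

\title{The size of extension groups between Weyl functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor polynomial in $d$, the total dimension of the extension groups between the Weyl modules, and between the simple modules, of the Schur algebra $S(n,d)$. In every rank and every positive characteristic, it is the $\lfloor n^2/4\rfloor$-th power of the dimension of the extensions between symmetric and exterior powers of weight at most $d$. The estimate is uniform in the cohomological degree.

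We obtain similar results over the integers, for Frobenius twists outside the stable range, and for all simple algebraic groups in large characteristic. The main tool is a form of the Friedlander--Suslin finite generation theorem which is uniform in the height of the Frobenius kernel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\P_\k$ be the category of strict polynomial functors over a field $\k$ of characteristic $p>0$ \cite{FS}. To each partition $\lambda$ corresponds a Weyl functor $W_\lambda$. The problem of understanding the groups $\Ext^*_{\P_\k}(W_\lambda,W_\mu)$, and their integral versions, goes back to Akin and Buchsbaum \cite{AB}.

The extreme case is $\Ext^*(\Lambda^e,\Gamma^e)\simeq\Ext^*(S^e,\Lambda^e)$. It was solved by Akin \cite{A}, and Touz\'e \cite{T} identified these groups with the homology of $K(\Z,3)$. By \cite[Section 10.5]{T}, we have for all $p$
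\begin{equation}\label{eq-akin}
\sum_{e,j}\dim\Ext^{e-j}_{\P_\k}(S^e,\Lambda^e)\,u^et^j=\prod_{i\ge0}\frac{1+tu^{p^i}}{1-t^2u^{p^{i+1}}}\;.
\end{equation}
We denote by $a(N,D)$ the sum of the coefficients with $e\le N$ and $j\le D$, and we put $a(N)=a(N,\infty)$. Like Mahler's partition function \cite{Mah}, it grows faster than any polynomial. With $L=\log_pN$,
\begin{equation}\label{eq-mahler}
\log_pa(N)=\tfrac12L^2-L\log_pL+O(L)\;.
\end{equation}

For partitions of $d$ with at most $n$ rows, the problem amounts to computing extensions over the Schur algebra $S(n,d)$. It is solved for $n=2$ \cite{P,MT1,MT2}. For larger $n$ it involves the cohomology of the group of unitriangular matrices, which is difficult even for $n=3$ \cite{Fr}. A basic question is then how large these extension groups are.

\subsection{}
We answer this question for every $n$. Write $f\approx g$ if $f$ and $g$ differ by at most a fixed power of $d$. This is a natural precision, since both the number and the dimensions of the Weyl modules of $S(n,d)$ are bounded by a power of $d$. Let $m=\lfloor n^2/4\rfloor$. Our results, stated precisely in section \ref{sec-final}, are the following.
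\begin{enumerate}
\item For all $n\ge 2$ and all $p$ we have, uniformly in $D$,
$$\sum_{\lambda,\mu}\ \sum_{i\le D}\dim\Ext^i_{\P_\k}(W_\lambda,W_\mu)\approx a(d,D)^{m}\;,$$
where $\lambda,\mu$ run over the partitions of $d$ with at most $n$ rows. The same holds for the simple modules of $S(n,d)$. In particular, the Yoneda algebra of $S(n,d)$ has dimension $d^{(m/2+o(1))\log_pd}$.
\item Over $\Z$, the minimal number of generators of the sum of these extension groups between Weyl functors is given by the same formula, with $p=2$ and $D=\infty$.
\item The analogue of (1) holds for every adjoint simple group with Coxeter number $h$, if $p\ge 2h-1$. The exponent is the largest dimension of a commutative subalgebra of the nilradical of a Borel subalgebra. For instance it is $36$ for $E_8$.
\item Let $p\ge n$ be odd, and $q=p^{m+1}$. For almost every partition $\lambda$ with $n-1$ rows, the single group $\Ext^*_{\P_\k}(\Lambda^{q|\lambda|},W_{q\lambda})$ has dimension $\approx a(|\lambda|)^m$. Thus the $m$-th power of Akin's function also describes typical individual groups. We get the same growth for the extensions over $GL_n$ between Frobenius twists of the $m$-th tensor power.
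\end{enumerate}

\subsection{}
Here is the plan of the proof. Let $U$ be a maximal unipotent subgroup. Filtering $U$ by root subgroups bounds everything by the power $a^{\dim U}$. We show that the differentials of this filtration bring the exponent down to the dimension $m$ of a largest vector subgroup $A\subset U$, and no further.

\subsubsection{Upper bounds}
In weights up to $d$, the cohomology of $U$ is controlled by the Frobenius kernel $U_r$ with $r$ close to $\log_pd$. So we need finite generation with control on its dependence on $r$. In part \ref{part-1}, we construct $mr+O(1)$ parameters in $H^*(U_r,\k)$. Two facts allow an induction on $r$. First, parameters restrict to $p$-th powers of parameters. This comes from the parameterized extension groups of \cite{T}. Second, the nilpotence statement needed at each step is pulled back from one fixed Frobenius kernel. Hence each step loses only a constant factor.

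\subsubsection{Lower bounds}
In part \ref{part-2}, we prove that a class detected on $A$ survives multiplication by a high Frobenius twist of any nonzero class. This moves the cohomology of $A$ into the weights which contribute to Weyl modules. For (4), we also construct many classes detected on $A$, by means of Steenrod operations.

\subsection{Some conventions}
Dimensions do not change under field extension, so we take $\k$ algebraically closed. We write $H^*(U)$ for $H^*(U,\k)$, and $H^{\le D}$ for the sum of the $H^i$ with $i\le D$, where $0\le D\le\infty$. The dual of $M$ is $M^\vee$.

For functions of $N\ge2$ and $D$, we write $f\lesssim g$ if $f\le N^cg$ with $c$ independent of $N$ and $D$. We write $f\approx g$ if $f\lesssim g\lesssim f$. For Schur algebras, the variable $N$ is called $d$. Constants may depend on the group and on $p$.

\part{Upper bounds}\label{part-1}

\section{Recollections of algebraic groups}

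\subsection{The groups}
Throughout the article, $G\subset GL(V)$ is one of the following.
\begin{itemize}
\item[(a)] $G=GL_n$ with $n\ge2$, $V=\k^n$, and $p$ is arbitrary. We put $h=n$ and $m=\lfloor n^2/4\rfloor$.
\item[(b)] $G$ is adjoint simple with Coxeter number $h$, $V=\mathrm{Lie}\,G$, and $p\ge2h-1$. We let $m$ be the largest dimension of a commutative subalgebra of $\mathfrak u=\mathrm{Lie}\,U$.
\end{itemize}
Here $B=TU$ is the Borel subgroup attached to the \emph{positive} roots $\Phi^+$. We fix a basis of $V$ of weight vectors defined over $\Fp$. We denote by $F$ the Frobenius endomorphism, and by $U_r$ the kernel of $F^r$ on $U$.

By \cite[Section 1]{SFB1}, a homomorphism $\mathbb G_{a(r)}\to GL(V)$ can be written in a unique way as
\begin{equation}\label{eq-1psg}
t\mapsto\exp(tY_1)\exp(t^pY_2)\cdots\exp(t^{p^{r-1}}Y_r)\;,
\end{equation}
where the $Y_i$ commute and $Y_i^p=0$.

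\begin{lemma}\label{lm-groups}
\begin{itemize}
\item[(i)] If \eqref{eq-1psg} factors through $U$, then the $Y_i$ span a space of dimension at most $m$.
\item[(ii)] There is a product of root subgroups $A\simeq\Ga^m$ in $U$, which is normalized by $B$ and on which $B$ acts linearly.
\end{itemize}
\end{lemma}
\begin{proof}
In case (a), a commuting space of $n\times n$ matrices has dimension at most $m+1$ by Schur's theorem \cite{Jac}. The span of the $Y_i$ does not contain the identity, whence (i). For (ii), take the roots $\epsilon_a-\epsilon_b$ with $a\le\lfloor n/2\rfloor<b$.

In case (b), the exponential is a $B$-equivariant isomorphism from $\mathfrak u$, with the Campbell--Hausdorff law, onto $U$ \cite[Section 5]{Sei}. The formula $\mathrm{Ad}(\exp x)=\sum_{j\le2h-2}(\mathrm{ad}\,x)^j/j!$ holds over $\Z_{(p)}$, hence over $\k$. The derivative $Y_1$ of \eqref{eq-1psg} lies in $\mathfrak u$, so $\exp(tY_1)$ lies in $U$. Dividing by it and arguing by induction, we see that all the $Y_i$ lie in $\mathfrak u$. This proves (i). By Borel's fixed point theorem, some commutative subalgebra $\mathfrak a\subset\mathfrak u$ of dimension $m$ is $B$-stable. We take $A=\exp\mathfrak a$.
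\end{proof}

In case (b), $\mathfrak a$ is spanned by root vectors, and the nonzero structure constants $N_{\alpha,\beta}$ are prime to $p$. So $m$ is the number computed by Malcev in characteristic zero \cite{Mal}.

\subsection{Heights}
Let $\rho^\vee$ be a cocharacter with value $1$ on each simple root, and put $\hgt\,\gamma=\langle\gamma,\rho^\vee\rangle$. We say that a vector of weight $-\gamma$ has \emph{height} $\hgt\,\gamma$. Thus $\k[U]$ is a polynomial algebra on generators with heights between $1$ and $h-1$. An index $\le N$ denotes the part of height at most $N$. We write $H^*(U)_\gamma$ for the part of weight $-\gamma$. It equals $H^*(B,\gamma)$, and it is zero unless $\gamma\in\N\Phi^+$.

Let $\nu=|\Phi^+|$, let $2\rho$ be the sum of the positive roots, and let $\Delta(\mu)$ be the Weyl module with dominant highest weight $\mu$. For finite dimensional $G$-modules $M,M'$, Kempf's theorem and Serre duality give \cite[II.4]{J}
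\begin{align}
\Ext^i_G(M,M')&\simeq H^i(B,M^\vee\otimes M')\;,\label{eq-kempf}\\
\Ext^i_G(M,\Delta(\mu))&\simeq H^{i+\nu}(B,M^\vee\otimes(\mu+2\rho))\;.\label{eq-serre}
\end{align}
In particular $H^\nu(U)_{2\rho}\ne0$.

\subsection{The additive group}\label{subsec-Ga}
For $p$ odd, $H^*(\Ga)=\Lambda(\lambda_0,\lambda_1,\dots)\otimes\k[x_1,x_2,\dots]$, where $\lambda_i$ has degree $1$, $x_i$ has degree $2$, and both have height $p^i$. For $p=2$ it is polynomial on the $\lambda_i$, and we put $x_{i+1}=\lambda_i^2$. The cohomology of $\mathbb G_{a(r)}$ is obtained by keeping the $\lambda_i$ with $i<r$ and the $x_i$ with $i\le r$ \cite[Section 4]{CPSvdK}. Comparing with \eqref{eq-akin}, we get $a(N,D)=\dim H^{\le D}(\Ga)_{\le N}$.

It is convenient to have an explicit substitute for $a$. Given $N$ and $D$, let $r\ge0$ be the largest integer with $rp^r\le N$. Let $s\le r$ be the largest integer with $r(p^s-1)\le D$. We put
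$$b(N,D)=\prod_{0\le j<r}p^{\min(j,s)}\;.$$
We have $r=O(\log N)$, so factors $c^r$ are polynomial in $N$. Multiplying $N$ or $D$ by a positive constant changes $r$ and $s$ by bounded amounts. So it changes $b$ by a polynomial factor. We use this freely.

The monomials $x_1^{e_1}\cdots x_r^{e_r}$ with $e_i<p^{\min(r-i,s)}$ have height at most $N$ and degree at most $2D$. There are $b(N,D)$ of them. Therefore
\begin{equation}\label{eq-lowA}
a(N,D)\gtrsim b(N,D)\qquad\text{and}\qquad\dim H^{\le D}(A)_{\le N}\gtrsim b(N,D)^m\;.
\end{equation}

\section{Parameters for Frobenius kernels}

\subsection{The universal classes}
The graded space $E_i=\Ext^*_{\P_\k}(I^{(i)},I^{(i)})$ is one dimensional in degrees $0,2,\dots,2p^i-2$, and zero elsewhere. Let $e_i$ be a nonzero element of degree $2p^{i-1}$, defined over $\Fp$. For $1\le i\le r$, we precompose $e_i$ by $I^{(r-i)}$ and evaluate on $V$. Since $U_r$ acts trivially on $V^{(r)}$, restriction yields a matrix $X_{r,i}$ with entries in $H^{2p^{i-1}}(U_r)$. By construction,
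\begin{equation}\label{eq-infl}
X_{r+1,i}=F^*X_{r,i}\qquad(i\le r).
\end{equation}
In particular $X_{r+1,1}$ restricts to zero on $U_r$. We use the following known results.
\begin{itemize}
\item[(F1)] The class $e_i$ restricts nontrivially to the first Frobenius kernel of $GL(V)$ \cite[Thm 1.2]{FS}.
\item[(F2)] $H^*(U_r)$ is a finite module over the subalgebra generated by the entries of $X_{r,1},\dots,X_{r,r}$ \cite[Thm 1.5]{FS}.
\item[(F3)] There is a ring homomorphism with nilpotent kernel from $H^{\mathrm{ev}}(U_r)$ to the functions on the scheme of homomorphisms $\mathbb G_{a(r)}\to U$ \cite[Thm 5.2]{SFB2}. Up to a nonzero scalar depending on $i$, it sends the entries of $X_{r,i}$ to the $p^r$-th powers of the entries of the matrix $Y_i$ of \eqref{eq-1psg} \cite[Thm 5.2]{SFB1}.
\end{itemize}
We need the next identity exactly, and not only modulo nilpotent classes.

\begin{lemma}\label{lm-power}
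The $e_i$ can be normalized so that for all $i\le r$, each entry of $X_{r+1,i+1}$ restricts on $U_r$ to the $p$-th power of the corresponding entry of $X_{r,i}$.
\end{lemma}
\begin{proof}
By \eqref{eq-infl} we may assume $r=i$. Let $S^{*(i)}_W$ be the functor $S^{*(i)}(W\otimes-)$. By \cite[Section 15.1]{T} (see also \cite{FFSS}), convolution gives an isomorphism of algebras, natural in $W$:
$$\Ext^*_{\P_\k}(\Gamma^{*(i)},S^{*(i)}_W)\simeq S^*(E_i\otimes W^{(i)})\;.$$
Let $v:\Gamma^{p(i)}\to I^{(i+1)}$ and $f:I^{(i+1)}\to S^{p(i)}$ be the canonical maps, and let $z=f\circ e_{i+1}\circ v\in S^p(E_i)$. Since $I^{(i+1)}$ is additive, the image of $z$ under the diagonal $\k\to\k^2$ is the sum of its images under the two inclusions. So $z$ is primitive in $S^*(E_i)$, hence a linear combination of $p$-th powers. Its degree forces $z=c\,e_i^{p}$ with $c\in\Fp$.

Let $(\xi_a)$ be the basis of $V^{(i)}$, and restrict this equality to the $i$-th Frobenius kernel of $GL(V)$. Take the matrix coefficient attached to the vector $\xi_b^{\otimes p}\in\Gamma^p(V^{(i)})$ and to the linear form $(\xi_a^\vee)^{\otimes p}$ on $S^p(V^{(i)})$. We find that the $(a,b)$-entry of $e_{i+1}$ is $c$ times the $p$-th power of the $(a,b)$-entry of $e_i$. By (F1) we have $c\ne0$. We rescale $e_2,e_3,\dots$ successively.
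\end{proof}

\subsection{The parameters}
We view matrices as vectors with $w=(\dim V)^2$ coordinates. We choose pairwise distinct powers of two $d_{ja}\ge1$, for $1\le j\le m$ and $1\le a\le w$, and we put $C=1+\max d_{ja}$. To a sequence of vectors $X_1,X_2,\dots$ we attach the elements
$$\theta_{i,j}=\sum_{a=1}^wX_{i-d_{ja}}(a)^{\,p^{d_{ja}}}\;,\qquad\text{where $X_i=0$ for $i\le0$.}$$

\begin{lemma}\label{lm-graph}
Let $X_1,\dots,X_C$ be vectors over a field, spanning a space of dimension at most $m$. If $\theta_{i,j}=0$ for all $i\le C$ and all $j$, then $X_1=0$.
\end{lemma}
\begin{proof}
Assume $X_1\ne0$. Let $v_a$ be the least $i\le C$ with $X_i(a)\ne0$, or $\infty$ if there is none. Rows $(X_i(a))_i$ with distinct finite $v_a$ are linearly independent. So the $v_a$ take at most $m$ finite values.

Fix $j$ and let $i=\min_a(v_a+d_{ja})$. Some $v_a$ equals $1$, so $i\le C$. The nonzero terms of $\theta_{i,j}$ are those which achieve the minimum. Hence there are at least two of them, with indices $a_j\ne a'_j$, and
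$$v_{a_j}-v_{a'_j}=d_{ja'_j}-d_{ja_j}\;.$$
Join the values $v_{a_j}$ and $v_{a'_j}$ by an edge. We get a multigraph with $m$ edges and at most $m$ vertices, so it contains a cycle. Summing along this cycle, we obtain a vanishing nonempty signed sum of distinct powers of two. This is impossible.
\end{proof}

We denote by $\theta_{r,i,j}\in H^{2p^{i-1}}(U_r)$, for $1\le i\le r$, the classes attached in this way to $X_{r,1},\dots,X_{r,r}$.

\begin{proposition}\label{prop-param}
\begin{itemize}
\item[(i)] The class $\theta_{r+1,i+1,j}$ restricts to $\theta_{r,i,j}^p$ on $U_r$.
\item[(ii)] There is an integer $e$ with the following property. For all $r\ge C$ and every entry $x$ of $X_{r,1}$, the class $x^e$ lies in the ideal of $H^{\mathrm{ev}}(U_r)$ generated by the squares of the $\theta_{r,i,j}$.
\end{itemize}
\end{proposition}
\begin{proof}
Assertion (i) follows from lemma \ref{lm-power} and the vanishing of $X_{r+1,1}$ on $U_r$.

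We prove (ii) for $r=C$. By (F3) and lemma \ref{lm-groups}(i), the minors of size $m+1$ of the matrix with columns $X_{C,1},\dots,X_{C,C}$ are nilpotent. By lemma \ref{lm-graph}, every prime ideal containing the $\theta_{C,i,j}$ contains $x$. So a power of $x$ lies in the ideal generated by their squares. For $r>C$, we pull back this relation along $F^{r-C}:U_r\to U_C$, using \eqref{eq-infl}.
\end{proof}

\section{Uniform finite generation}

\subsection{Koszul objects}
We use Koszul objects in the manner of Benson and Carlson \cite{BC}. Let $\zeta\in H^*(U_r)$ have even degree $\delta>0$. We let $\k/\zeta$ be the cone of $\zeta:\k[-\delta]\to\k$ in the derived category of $U_r$-modules, and we put $M/\zeta=M\otimes\k/\zeta$. For a finite list $\J$ of such classes, $K(\J)$ is the tensor product of the $\k/\zeta$. Zero classes and repetitions are allowed in lists.

Fix $0<t\le1$. For a bounded complex $M$ with finite dimensional cohomology in nonnegative degrees, we put
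$$|M|=\sum_i\dim H^i(U_r,M)\,t^i\in[0,\infty]\;.$$

\begin{lemma}\label{lm-koszul}
\begin{itemize}
\item[(i)] $|M/\zeta|\le2|M|$.
\item[(ii)] $|M/\zeta^p|\le(1+t^\delta+\dots+t^{(p-1)\delta})\,|M/\zeta|$.
\item[(iii)] $\zeta^2$ annihilates $H^*(U_r,M/\zeta)$.
\item[(iv)] If $\zeta^e$ annihilates $H^*(U_r,M)$, then $|M|\le e\,|M/\zeta|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $H=H^*(U_r,M)$. Then $H^*(U_r,M/\zeta)$ contains $H/\zeta H$, and the quotient is the kernel of $\zeta$ on $H$, with degrees raised by $\delta-1$. This gives (i), (iii) and (iv). Assertion (ii) follows from the triangles $(\k/\zeta)[-j\delta]\to\k/\zeta^{j+1}\to\k/\zeta^j$.
\end{proof}

\subsection{The induction on the Frobenius kernel}
Let $\X_r$ be the list of all the entries of $X_{r,1},\dots,X_{r,r}$. By (F2) and lemma \ref{lm-koszul}(iii), $H^*(U_r,K(\X_r))$ is finite dimensional. The next theorem is the key result of this part. For $t=1$, it bounds this dimension by $c^rp^{mr^2/2}$. We put
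$$\phi_i(t)=\sum_{0\le l<p}t^{2lp^{i-1}}\;.$$

\begin{theorem}\label{thm-unif}
There is a constant $c$ such that for all $r\ge1$ and all $0<t\le1$,
$$|K(\X_r)|\le c^r\prod_{1\le i\le j<r}\phi_i(t)^m\;.$$
\end{theorem}
\begin{proof}
We may assume $r\ge C$. Let $\J_r$ be the list of all the $\theta_{r,i,j}$, together with the entries of the $X_{r,i}$ for $r-C<i\le r$. Put $\mu_r=|K(\J_r)|$. Since $\J_C$ contains $\X_C$, the number $\mu_C$ is bounded independently of $t$.

{\bf Step 1: adding the classes of degree two.}
Let $K'=F^{r*}K(\X_1)$. This is the Koszul object on the entries $x$ of $X_{r+1,1}$. By proposition \ref{prop-param}(ii) and lemma \ref{lm-koszul}(iii), each $x^e$ annihilates the cohomology of $K(\J_{r+1})\otimes M$, for every $M$. Applying lemma \ref{lm-koszul}(iv) $w$ times, we get $\mu_{r+1}\le e^w|K(\J_{r+1})\otimes K'|$.

Let $\J'$ be obtained from $\J_{r+1}$ by removing the $m$ classes $\theta_{r+1,1,j}$. By lemma \ref{lm-koszul}(i),
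$$\mu_{r+1}\le2^me^w\,|K(\J')\otimes K'|\;.$$

{\bf Step 2: restriction to $U_r$.}
We identify $U_{r+1}/U_r$ with $U_1$. The Hochschild--Serre spectral sequence reads
$$H^*\big(U_1,H^*(U_r,K(\J'))\otimes K(\X_1)\big)\Longrightarrow H^*(U_{r+1},K(\J')\otimes K')\;.$$
The only simple $U_1$-module is $\k$. So with $\kappa=\dim H^*(U_1,K(\X_1))$, we have
$$|K(\J')\otimes K'|\le\kappa\,\big|K(\J')_{|U_r}\big|\;.$$
By lemma \ref{lm-power} and proposition \ref{prop-param}(i), the restriction of $\J'$ is exactly the list of the $p$-th powers of the elements of $\J_r$. So lemma \ref{lm-koszul}(ii) and step 1 give
$$\mu_{r+1}\le2^me^w\kappa\,p^{Cw}\Big(\prod_{i=1}^r\phi_i(t)^m\Big)\mu_r\;.$$
The factor in front of the product depends neither on $r$ nor on $t$.

{\bf Step 3: conclusion.}
The $\theta_{r,i,j}$ lie in the ideal generated by the squares of the elements of $\X_r$. By lemma \ref{lm-koszul}(iii) and (iv), adding them to $\X_r$ does not decrease $|K(\X_r)|$. The resulting list consists of $\J_r$ and at most $wr$ other classes. Hence $|K(\X_r)|\le2^{wr}\mu_r$, and the theorem follows from step 2.
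\end{proof}

\subsection{The cohomology of $U$}

\begin{proposition}\label{prop-upper}
We have $\dim H^{\le D}(U)_{\le N}\lesssim b(N,D)^m$.
\end{proposition}
\begin{proof}
We may assume $N\ge p$. Let $r,s$ be as in section \ref{subsec-Ga}, and let $y=\lfloor N/p^r\rfloor$. Then $y<p(r+1)$. The Hochschild--Serre spectral sequence of $U_r\subset U$ gives
$$\dim H^{\le D}(U)_{\le N}\le\dim H^{\le D}(U_r)_{\le N}\cdot\dim H^*(U)_{\le y}\;.$$
The normalized Hochschild complex of $U$ has height generating series $1/(1-g)$, where $g$ is the Hilbert series of the augmentation ideal of $\k[U]$. This series converges near zero. So the last factor is at most exponential in $y$, hence in $r$.

The nonzero elements of $\X_r$ are homogeneous, and their heights are positive multiples of $p^r$. Let $\X'$ be their list. By lemma \ref{lm-koszul}(iv), $|K(\X')|\le|K(\X_r)|$. We can form $K(\X')$ among modules graded by the height, and its cohomology then has nonnegative heights. We now use repeatedly the graded inclusion of $H^*(U_r,M)/\zeta$ into $H^*(U_r,M/\zeta)$. Counting the monomials in $\X'$ of height at most $N$, we get
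$$\dim H^{\le D}(U_r)_{\le N}\le\binom{y+wr}{wr}\dim H^{\le D}(U_r,K(\X'))\;.$$
The binomial coefficient is at most exponential in $r$.

If $s=r$, we conclude by theorem \ref{thm-unif} with $t=1$. If $s<r$, then $D<rp^{s+1}$. We take $t=\exp(-p^{-s})$, so that
$$\dim H^{\le D}(U_r,K(\X'))\le t^{-D}|K(\X_r)|\le\exp(pr)\,|K(\X_r)|\;.$$
We have $\phi_i(t)\le p$ for all $i$. Moreover
$$\prod_{i>s}\phi_i(t)\le\prod_{l\ge0}\big(1-\exp(-2p^l)\big)^{-1}=:c'<\infty\;.$$
So $\prod_{i\le j}\phi_i(t)\le c'p^{\min(j,s)}$, and theorem \ref{thm-unif} gives the result.
\end{proof}

For $G=GL_2$, proposition \ref{prop-upper} and \eqref{eq-lowA} show that $a\approx b$. This also proves \eqref{eq-mahler}. From now on we use $a$ and $b$ interchangeably.

\part{Lower bounds and final results}\label{part-2}

\section{Products with Frobenius twists}

\subsection{A nonvanishing property}
Let $Q_s$ be the $s$-th Steinberg module, viewed as a $B$-module and twisted by a character so that its highest weight is zero. As a $U_s$-module it is the injective hull of $\k$ \cite[II.3 and II.10]{J}. We use it as in the classical proof that the Frobenius twist is injective in cohomology, see \cite{CPS}.

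\begin{lemma}\label{lm-St}
Let $Z$ be a bounded complex of finite dimensional $B$-modules, in which any two heights differ by less than $p^s$. Put $Z'=(Z\otimes Q_s)^{U_s}$. Then $Z'$ has the same character as $Z$ in each degree, and there is a $T$-equivariant isomorphism of $H^*(U/U_s)$-modules
$$H^*(U,Z\otimes Q_s)\simeq H^*(Z')\otimes H^*(U/U_s)\;.$$
\end{lemma}
\begin{proof}
The terms of $Z\otimes Q_s$ are $U_s$-injective, so the left hand side is $H^*(U/U_s,Z')$. The functor $(-\otimes Q_s)^{U_s}$ is exact and fixes one dimensional modules, so it preserves characters. The augmentation ideal of $\k[U/U_s]$ lives in heights at least $p^s$. Hence $U/U_s$ acts trivially on $Z'$.
\end{proof}

\begin{proposition}\label{prop-gap}
Let $Y$ be a finite dimensional $B$-module with heights in $[0,N]$, on which $A$ acts trivially. Let $f\in H^*(U,Y)_{\le N}$ have nonzero restriction to $A$. If $y\in H^*(U)$ is nonzero and $p^s>hN$, then $f\cdot F^{s*}y\ne0$.
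\end{proposition}
\begin{proof}
Let $\widetilde U=A\rtimes U$, where $U$ acts by conjugation. There are two homomorphisms $\widetilde U\to U$, the multiplication $\mu$ and the projection $\pi$. They induce the same action on $Y$. The scalar action on $A$ commutes with the action of $U$. So it defines an extra grading on $H^*(\widetilde U)$ and on $H^*(\widetilde U,Y)$, which we call the $A$-degree. It is nonnegative, and at most equal to the height.

The components of $\mu^*f$ have $A$-degrees at most $N$. The components of $\mu^*F^{s*}y=F^{s*}\mu^*y$ have $A$-degrees divisible by $p^s$, and the one of $A$-degree zero is $\pi^*F^{s*}y$. So it suffices to prove that $\mu^*f\cdot\pi^*F^{s*}y\ne0$.

Let $Z$ be the part of $A$-degree at most $N$ of the normalized Hochschild complex $C^*(A,Y)$. The corresponding part of $H^*(\widetilde U,Y)$ is $H^*(U,Z)$, as a module over $H^*(U)$. Under this identification, restriction to $A$ is the forgetful map to $H^*(Z)$. The heights of $Z$ lie in $[0,hN]$, so lemma \ref{lm-St} applies. The inclusion $\k\subset Q_s$ yields an $H^*(U/U_s)$-linear map
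$$H^*(U,Z)\to H^*(Z')\otimes H^*(U/U_s)\;.$$
Since $N<p^s$, the image of $\mu^*f$ has the form $g\otimes1$. The image of $g$ in $H^*(Z)\otimes Q_s$ is $f_{|A}\otimes1$, so $g\ne0$. Our product is sent to $g\otimes y$, which is nonzero.
\end{proof}

\subsection{Application to Weyl modules}

\begin{proposition}\label{prop-lower}
Fix a nonzero finite dimensional $G$-module $M$. For all large $N$ and all $D$, there is a dominant weight $\mu$ of norm $O(N)$ such that
$$\dim\Ext^{\le D}_G(M,\Delta(\mu))\gtrsim a(N,D)^m\;.$$
\end{proposition}
\begin{proof}
{\bf Step 1: classes detected on $A$.}
Let $Y=\k[U/A]_{\le N}$. This is a $B$-module of dimension polynomial in $N$, with trivial action of $A$. The Hochschild complexes of $U$ with coefficients in $Y$ and in $\k[U/A]$ agree in heights at most $N$. By Shapiro's lemma, restriction to $A$ followed by evaluation at $1$ is an isomorphism
$$H^{\le D}(U,Y)_{\le N}\simeq H^{\le D}(A)_{\le N}\;.$$
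By \eqref{eq-lowA}, this space has dimension $\gtrsim a(N,D)^m$.

{\bf Step 2: moving to dominant weights.}
Let $s$ be minimal with $p^s>4hN$, and let $y$ be a nonzero class in $H^\nu(U)_{2\rho}$. By proposition \ref{prop-gap}, multiplication by $F^{s*}y$ is injective on the space of step 1. Its image has degrees at most $D+\nu$, and weights $-(2p^s\rho+\delta)$ with $\delta\in\N\Phi^+$ and $\hgt\,\delta\le N$.

There are polynomially many such $\delta$, and $Y$ has polynomially many composition factors. Hence there is a weight $\gamma=2p^s\rho+\delta-\delta'$, with $\delta'$ of the same kind as $\delta$, such that
$$\dim H^{\le D+\nu}(B,\gamma)\gtrsim a(N,D)^m\;.$$
It has norm $O(N)$, and $\langle\gamma,\alpha^\vee\rangle\ge2p^s-6N\ge N$ for each simple root $\alpha$.

{\bf Step 3: inserting $M$.}
Fix $l$ such that lemma \ref{lm-St} applies to $M^\vee$ and $Q_l$, and fix a weight $\chi$ of $M^\vee$. By this lemma, $H^*(B,M^\vee\otimes Q_l\otimes(p^l\gamma-\chi))$ contains a copy of $H^*(B,\gamma)$. So for some weight $\eta$ of $Q_l$,
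$$\dim H^{\le D+\nu}\big(B,M^\vee\otimes(p^l\gamma-\chi+\eta)\big)\gtrsim a(N,D)^m\;.$$
For large $N$, the weight $\mu=p^l\gamma-\chi+\eta-2\rho$ is dominant. We conclude by \eqref{eq-serre}.
\end{proof}

\section{Explicit classes}\label{sec-explicit}

In this section $G=GL_n$, the prime $p\ge n$ is odd, and $q=p^{m+1}$. We work over $\Fp$. We write $\lambda_{\alpha,i}$ and $x_{\alpha,i}$ for the generators of $H^*(A)$, where $\alpha$ runs over the set $\Psi$ of roots of $A$. Our aim is to find many polynomials in the $x_{\alpha,i}$ in the image $R$ of the restriction $H^*(U)\to H^*(A)$.

\subsection{Kostant classes}
Let $n'=\lfloor n/2\rfloor$. We call $J\subset\Psi$ a \emph{diagram} if, together with $\epsilon_a-\epsilon_b$, it contains all the $\epsilon_{a'}-\epsilon_{b'}$ with $a\le a'\le n'<b'\le b$. For $J\subset\Phi^+$ we let $\sigma_J$ be the sum of the elements of $J$, and we put $\sigma=\sigma_\Psi$. One can pass from $\emptyset$ to $\Psi$ through diagrams by adding one root at a time. So the $\sigma_J$, for $J$ a diagram, generate the root lattice. The next lemma is the usual weight argument behind Kostant's theorem.

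\begin{lemma}\label{lm-kostant}
If $J$ is a diagram, then $\prod_{\alpha\in J}\lambda_{\alpha,0}\in R$.
\end{lemma}
\begin{proof}
The powers of the augmentation ideal give a $T$-equivariant spectral sequence, compatible with restriction to $A$ \cite[I.9]{J}:
$$E_1=\bigotimes_{i\ge0}\Lambda(\mathfrak u^\vee)^{(i)}\otimes S(\mathfrak u^\vee)^{(i+1)}\Longrightarrow H^*(U)\;.$$
Take a monomial of weight $-\sigma_J$, and let $J'\subset\Phi^+$ index its untwisted exterior factor. Then $\sigma_{J'}\equiv\sigma_J$ modulo $p$.

Consider the tournament with edges $a\to b$ for $a<b$, and reverse the edges in $J'$. The vector of out-degrees becomes $(n-1,\dots,0)-\sigma_{J'}$. Its entries lie in $[0,p-1]$, so $\sigma_{J'}=\sigma_J$. The tournament attached to a diagram is transitive, and a transitive tournament is the only tournament with its out-degrees. Hence $J'=J$, and the monomial has no other factor.

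So in weight $-\sigma_J$, the first pages for $U$ and for $A$ are spanned by the same monomial, and restriction is an isomorphism in this weight.
\end{proof}

\subsection{Moore determinants}
The cohomology of $U$ and of $A$ carries natural Steenrod operations $P^i$ and $\beta P^i$ \cite[Section 11]{May}, which we index so that $P^0$ preserves degrees. For an indeterminate $z$, put $P_z=\sum z^iP^i$ and $P'_z=\sum z^i\beta P^i$. By the Cartan formulas, $P_z$ is multiplicative and
$$P'_z(uv)=P'_z(u)P_z(v)+(-1)^{|u|}P_z(u)P'_z(v)\;.$$
On $H^*(\Ga)$ we have the standard formulas (see \cite[Section 1]{SFB2})
$$P_z\lambda_i=\lambda_{i+1},\qquad P'_z\lambda_i=-x_{i+1},\qquad P_zx_i=x_{i+1}+zx_i^p,\qquad P'_zx_i=0\;.$$
As in the work of M\`ui \cite{Mui}, these operations turn exterior products into determinants. Let $J$ be a diagram with $\ell$ elements. For $1\le i\le r$, let $y_{r,i}$ be the vector $(x_{\alpha,i}^{p^{r-i}})_{\alpha\in J}$.

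\begin{lemma}\label{lm-moore}
For all $1\le i_1<\dots<i_\ell\le r$, the determinant $\det(y_{r,i_1},\dots,y_{r,i_\ell})$ is a nonzero element of $R_{p^r\sigma_J}$.
\end{lemma}
\begin{proof}
The determinant is nonzero because its entries are powers of distinct variables. We have
\begin{equation}\label{eq-Py}
P_z\,y_{r,i}=y_{r+1,i+1}+z^{p^{r-i}}y_{r+1,i}\;.
\end{equation}
Apply successively $P'_{z_1},\dots,P'_{z_\ell}$ to the class of lemma \ref{lm-kostant}. Since $P'_z$ kills polynomials in the $x_{\alpha,i}$, each factor receives exactly one $P'$. So the result is, up to sign, the determinant of the vectors $P_{z_\ell}\cdots P_{z_{j+1}}y_{j,j}$ for $1\le j\le\ell$. By \eqref{eq-Py}, the $j$-th vector is a combination of $y_{\ell,j},\dots,y_{\ell,\ell}$, and the coefficient of $y_{\ell,j}$ is a monomial in the $z_i$. Thus $\det(y_{\ell,1},\dots,y_{\ell,\ell})\in R$.

Now apply $P_z$ to $\det(y_{r,i_1},\dots,y_{r,i_\ell})$ and expand by \eqref{eq-Py}. The $2^\ell$ terms come with distinct powers of $z$. So we stay in $R$ if we replace $r$ by $r+1$ and raise any chosen set of indices by one. All the determinants of the statement are reached by such moves.
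\end{proof}

\begin{proposition}\label{prop-many}
For each integer $u\ge2$, the space $R_{qu\sigma}$ contains $\gtrsim a(u)^m$ linearly independent polynomials in the $x_{\alpha,i}$.
\end{proposition}
\begin{proof}
Take $J=\Psi$. For $r>m$ and $1\le j\le m$, let $g_{r,j}$ be the determinant of the $y_{r,i}$ with $i\in\{1,\dots,m,r\}\setminus\{j\}$. Consider the field generated by the $x_{\alpha,i}$ with $i\le m$. By Cramer's rule, $g_{r,1},\dots,g_{r,m}$ form a basis, over this field, of the linear forms in the $x_{\alpha,r}$. So the $g_{r,j}$ are algebraically independent.

We have $g_{m+1+i,j}\in R_{qp^i\sigma}$. Count $g_{m+1+i,j}$ with size $p^i$. By section \ref{subsec-Ga}, there are at least $b(u/m,\infty)^m$ monomials of size at most $u$ in the generators with $i\ge1$. We multiply each of them by the power of $g_{m+1,1}$ which makes its size equal to $u$.
\end{proof}

\section{Final results}\label{sec-final}

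\subsection{Statement of the results}
Recall that $a(N,D)$ and $a(N)$ are defined by the series \eqref{eq-akin}. Let $\Pi(n,d)$ be the set of partitions of $d$ with at most $n$ rows, and let $L_\lambda$ be the simple $S(n,d)$-module attached to $\lambda\in\Pi(n,d)$.

\begin{theorem}[Schur algebras]\label{thm-main}
Fix $n\ge2$ and any prime $p$. Uniformly in $d\ge2$ and $D$,
\begin{align*}
\sum_{\lambda,\mu\in\Pi(n,d)}\dim\Ext^{\le D}_{\P_\k}(W_\lambda,W_\mu)&\approx a(d,D)^{\lfloor n^2/4\rfloor}\;,\\
\sum_{\lambda,\mu\in\Pi(n,d)}\dim\Ext^{\le D}_{S(n,d)}(L_\lambda,L_\mu)&\approx a(d,D)^{\lfloor n^2/4\rfloor}\;.
\end{align*}
\end{theorem}

\begin{theorem}[Over the integers]\label{thm-Z}
Fix $n\ge2$, and let $a_2$ be the function $a$ for $p=2$. The minimal number of generators of the abelian group $\bigoplus_{\lambda,\mu\in\Pi(n,d)}\Ext^*_{\P_\Z}(W_\lambda,W_\mu)$ is $\approx a_2(d)^{\lfloor n^2/4\rfloor}$.
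\end{theorem}

\begin{theorem}[Simple groups]\label{thm-simple}
Let $G$ be adjoint simple, with $p\ge2h-1$ and Malcev number $m$. Let $\lambda,\mu$ run over the dominant weights with $\hgt\le N$. Uniformly in $N$ and $D$,
$$\sum_{\lambda,\mu}\dim\Ext^{\le D}_G(\Delta(\lambda),\Delta(\mu))\approx a(N,D)^m\;.$$
The same holds with simple modules in place of Weyl modules.
\end{theorem}

In the last two theorems, $n\ge2$, the prime $p\ge n$ is odd, $m=\lfloor n^2/4\rfloor$ and $q=p^{m+1}$.

\begin{theorem}[Typical weights]\label{thm-typical}
For each $\varepsilon>0$ there is a constant $c$ such that, for large $N$, the following dimensions lie between $N^{-c}a(N)^m$ and $N^ca(N)^m$.
\begin{itemize}
\item[(i)] The dimension of $H^*(B,q\gamma)$, for all but a proportion $\varepsilon$ of the combinations $\gamma$ of simple roots of $GL_n$ with integer coefficients in $[0,N)$.
\item[(ii)] The dimension of $\Ext^*_{\P_\k}(\Lambda^{q|\lambda|},W_{q\lambda})$, for all but a proportion $\varepsilon$ of the partitions $\lambda$ with at most $n-1$ rows and $|\lambda|<N$.
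\end{itemize}
\end{theorem}

\begin{theorem}[Frobenius twists]\label{thm-twist}
Let $M=(\k^n)^{\otimes m}$. As $r\to\infty$,
$$\log_p\dim\Ext^*_{GL_n}(M^{(r)},M^{(r)})=\frac m2r^2-mr\log_pr+O(r)\;.$$
\end{theorem}

By contrast, the corresponding extension group in $\P_\k$ has dimension $m!\,p^{mr}$.

\subsection{Proofs}
We use two standard comparisons \cite{AB,D}. Extensions between $S(n,d)$-modules can be computed over $GL_n$. Moreover, if $\lambda$ has at most $n$ rows, evaluation on $\k^n$ induces an isomorphism from $\Ext^*_{\P_\k}(W_\lambda,-)$ to $\Ext^*_{GL_n}(\Delta(\lambda),-)$.

\begin{proof}[Proof of theorems \ref{thm-main} and \ref{thm-simple}]
Put $N=d$ in the first theorem. There are polynomially many modules involved. They have polynomial dimensions, and weights of norm $O(N)$. We filter $M^\vee\otimes M'$ by one dimensional modules in \eqref{eq-kempf}, and proposition \ref{prop-upper} gives all the upper bounds.

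A Weyl module has polynomially many composition factors, so it suffices to prove the lower bounds for Weyl modules. For theorem \ref{thm-simple}, we apply proposition \ref{prop-lower} to $M=\k$, with a small multiple of $N$ in place of $N$.

For theorem \ref{thm-main}, write $d=en+j$ with $0\le j<n$. We apply proposition \ref{prop-lower} to $M=\Lambda^jV=\Delta(1^j)$. There are only $n$ such modules, so the constants are uniform. We take for $N$ a small multiple of $d$, so that the entries of $\mu$ are at least $-e$. The extension group is nonzero, so these entries sum to $j$. Tensoring by $\det^e$ turns $(1^j)$ and $\mu$ into elements of $\Pi(n,d)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-Z}]
Let $E$ be the group in the statement. It is finitely generated, and its minimal number of generators is $\max_p\dim(E\otimes\Fp)$. By base change and the universal coefficient theorem, $\dim(E\otimes\Fp)$ is within a factor $2$ of the dimension of the corresponding extensions over $\Fp$.

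The function $a=a_p$ is nonincreasing in $p$. So by theorem \ref{thm-main}, the prime $2$ gives the stated size and the prime $3$ gives no more. For $p\ge5$, the filtration of $U$ by root subgroups gives the bound $d^c\,a_5(nd)^{n(n-1)/2}$, with $c$ independent of $p$. We have $n(n-1)/2\le2m$ and $2/\log5<1/\log2$. By \eqref{eq-mahler}, this bound is $\lesssim a_2(d)^m$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-typical}]
The upper bound in (i) holds for every $\gamma$, by proposition \ref{prop-upper}. We identify the root lattice with $\Z^{n-1}$ by means of the simple roots.

{\bf Step 1: an open set of weights.}
Let $\mathcal C$ be the real cone spanned by the $\sigma_J$, for $J$ a diagram. These elements generate the lattice. So the semigroup which they generate contains all the lattice points of some translate of $\mathcal C$. Choose a cube $\Omega=\prod_i[c_ip^{-g},(c_i+1)p^{-g})$, with $c_i,g\in\N$, whose closure lies in the interior of $\mathcal C$, and on which $\hgt<1/(pn)$.

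Let $\gamma_0$ be a lattice point of $p^s\Omega$, with $s$ large. Then $\gamma_0-u\sigma$ is a sum of elements $\sigma_J$, where $u=\lfloor\eta p^s\rfloor$ and $\eta>0$ depends only on $\Omega$. By lemma \ref{lm-moore} with $r=m+1$, the space $R_{q(\gamma_0-u\sigma)}$ contains a nonzero polynomial in the $x_{\alpha,i}$. Multiplying it by the polynomials of proposition \ref{prop-many}, we get $\dim R_{q\gamma_0}\gtrsim a(p^s)^m$.

{\bf Step 2: adding higher digits.}
Let $\gamma_1\in\N^{n-1}$. Each simple root $\alpha$ gives a homomorphism $U\to\Ga$, and $x_1$ pulls back to a class in $H^2(U)_{p\alpha}$. Let $y\in H^*(U)_{p\gamma_1}$ be the monomial in these classes with exponents $\gamma_1$. Since $p\ge n$, the exponential of the nilpotent Jordan block is a homomorphism $\Ga\to U$. It pulls $y$ back to a power of $x_1$, so $y\ne0$.

We have $p^{s+m}>n\,\hgt(q\gamma_0)$. So proposition \ref{prop-gap} applies to the multiplication by $F^{(s+m)*}y$, and
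$$\dim H^*(B,q(\gamma_0+p^s\gamma_1))\ge\dim R_{q\gamma_0}\gtrsim a(p^s)^m\;.$$

{\bf Step 3: counting.}
Let $l$ be minimal with $p^l\ge N$, and choose $\gamma$ uniformly in $[0,p^l)^{n-1}$. The event $(\gamma\bmod p^s)\in p^s\Omega$ prescribes $g$ consecutive $p$-adic digits of each coordinate. For $s=l,l-g,\dots,l-(j-1)g$, these $j$ events are independent, and each has probability $p^{-g(n-1)}$. Fix $j$ so that the probability that none occurs is less than $\varepsilon p^{1-n}$. If one of them occurs, step 2 applies with $p^s\ge Np^{-jg}$. This proves (i).

{\bf Step 4: Weyl functors.}
Let $\lambda$ be a partition of $e$ with at most $n-1$ rows, and put $\gamma=(e,-\lambda_1,\dots,-\lambda_{n-1})$. The partitions in (ii) give in this way a proportion of the weights in (i) which is bounded away from zero. So it suffices to prove, for all such $\lambda$, that
$$\Ext^{e-j}_{\P_\k}(\Lambda^e,W_\lambda)\simeq H^j(B,\gamma)^\vee\;.$$

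Induce $\gamma$ to the parabolic subgroup with Levi factor $GL_1\times GL_{n-1}$, using Kempf's theorem, and take cochains on the unipotent radical. This identifies $H^*(B,\gamma)$ with the hyperextensions over $GL_{n-1}$ from $\Delta(\lambda)$ to the weight $e$ part of the cobar construction of $S^*(\k^{n-1})$. The term of degree $j$ of this complex is the sum of the $S^\tau=S^{\tau_1}\otimes\dots\otimes S^{\tau_j}$, over the compositions $\tau$ of $e$ with $j$ positive parts. So $H^*(B,\gamma)$ is the cohomology of a complex with terms $\Hom_{\P_\k}(W_\lambda,S^\tau)$.

By the Yoneda lemma, the dual complex has terms $\Hom_{\P_\k}(\Gamma^\tau,W_\lambda)$, with differential induced by the comultiplication of $\Gamma^*$. These $\Gamma^\tau$, placed in homological degree $e-j$, form the projective resolution of $\Lambda^e$ dual to the bar construction of $S^*$ \cite[Section 7.2]{T}. The isomorphism follows.
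\end{proof}

\begin{proof}[Proof of theorem \ref{thm-twist}]
By \eqref{eq-mahler}, we must show that the dimension is $\approx a(p^r)^m$. The upper bound follows from \eqref{eq-kempf} and proposition \ref{prop-upper}.

The module $M'=M^\vee\otimes M\simeq\mathfrak{gl}_n^{\otimes m}$ contains the $B$-stable line $\Lambda^m(\mathrm{Lie}\,A)$, of weight $\sigma$. Consider the composite
$$H^*(B,p^r\sigma)\to H^*(B,M'^{(r)})\to H^*(A_r)\otimes M'^{(r)}\;.$$
It is the restriction to $A_r$, followed by an injection. For $r>m+1$, proposition \ref{prop-many} gives $\gtrsim a(p^r)^m$ independent polynomials in $R_{p^r\sigma}$. By construction they involve only the $x_{\alpha,i}$ with $i\le r$, so they stay independent in $H^*(A_r)$. We conclude by \eqref{eq-kempf}.
\end{proof}

\subsection{Comparison with earlier work}

\subsubsection{Rank one}
For $n=2$, Parker \cite{P} gave recursive formulas for the extension groups, and Miemietz and Turner \cite{MT1,MT2} described the extension algebras. Their growth was studied in \cite{EHP,BLM}. In this case $U=A$, and there is no cancellation to control in $H^*(U)$.

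\subsubsection{Fixed degree}
In arbitrary rank, Parshall and Scott \cite{PS} bound cohomology in each fixed degree, and Bendel and Ngo \cite{BN} give explicit bounds, which are exponential in the degree. These bounds are independent of the weights, so they are stronger than ours when $D$ is fixed. They do not give the size of the whole extension groups. The argument of \cite{BN} counts the first page of a spectral sequence, and in our range this page has size $a^{\dim U}$.

\subsubsection{Fixed Frobenius kernels}
By \cite{SFB1,SFB2}, the Krull dimension of the cohomology of a Frobenius kernel of $GL_n$ is the dimension of a commuting variety. Levy, Ngo and \v Sivic \cite{LNS} showed that, in characteristic different from $2$ and $3$, the variety of commuting nilpotent $r$-tuples has dimension $(r+1)\lfloor n^2/4\rfloor$ for $n\ge4$ and $r\ge7$. This is the closest earlier appearance of our exponent. It concerns the growth in the degree for fixed $r$, with no control on the constants as $r$ varies. Theorem \ref{thm-unif} provides such a control.

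\subsubsection{What is not proved}
Unlike the results of \cite{T}, our theorems are estimates and not exact computations. We obtain lower bounds for individual groups only in the situations of theorems \ref{thm-typical} and \ref{thm-twist}. Outside type $A$, we do not treat the primes $p<2h-1$.

\end{document}
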